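\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Two Identical Detectors Determine Neutrino Mixing and All Non-Standard Matter Interactions without Knowledge of Flux or Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that one appearance channel, observed by two identical detectors at different baselines, generically determines the six oscillation parameters and all eight parameters of non-standard interactions (NSI) in propagation. The product of flux, cross section and efficiency may be an arbitrary unknown function of energy. The earth is taken to be spherically symmetric, and one trajectory must cross a density discontinuity. I show that
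(1) the only exact degeneracies come from the generalized mass ordering symmetry and an $e$--$\mu$ exchange, the latter being excluded by reactor data;
(2) the allowed region shrinks as (exposure)$^{-1/2}$ in all fourteen directions, also when the true NSI vanish;
(3) unknown energy migration and density errors enlarge it at most linearly.
The results involve no expansion in small parameters and hold for any number $N\ge3$ of flavors. They apply to the T2KK and neutrino factory geometries. No numerical sensitivities are claimed.
\end{abstract}

\section{Introduction}

A measurement of leptonic CP violation is convincing only if nothing else can imitate it. Two imitators are well known: a wrong model of the flux and cross section, and new interactions of neutrinos with the earth. Minakata \cite{Minakata} argued that a pair of identical detectors helps against both, because common errors drop out and the two baselines complement each other. His long-baseline examples were the Tokai-to-Kamioka-Korea (T2KK) setting \cite{T2KK} and a neutrino factory with baselines of 3000 and 7000 km \cite{Ribeiro}. In the latter, fits with two real NSI parameters at a time showed that the confusion between $\theta_{13}$ and NSI \cite{confusion} is resolved.

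Later work enlarged the parameter space. Complex NSI were treated in \cite{Gago}, and the optimization of the factory in \cite{Kopp}. Coloma, Donini, L\'opez-Pav\'on and Minakata \cite{Coloma} varied all NSI parameters together, in a Markov chain analysis of several channels with priors and a fixed mass ordering. NSI at a second detector in Korea were studied in \cite{T2HKK}. In these simulations the systematic errors are described by a few bounded parameters; see \cite{Pinheiro} for a recent study of energy-dependent deformations of the cross section. On the analytic side, Kikuchi, Minakata and Uchinami \cite{Kikuchi} found that at second order in perturbation theory the golden channel $\nu_e\to\nu_\mu$ sees only $\varepsilon_{e\mu}$ and $\varepsilon_{e\tau}$, and that rates alone cannot fix all the parameters. One exact degeneracy is known, the generalized mass ordering symmetry \cite{GMO}. I know of no earlier proof that a two-detector experiment is free of further clones or flat directions.

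How much can two detectors determine if nothing is assumed about the unoscillated spectrum? One detector then determines nothing. For two, the answer has three parts:
\begin{itemize}
\item The ratio of the two spectra fixes each amplitude up to a non-oscillating factor (Sec.~\ref{sec:cancel}).
\item This fixes the masses, the mixing and the whole NSI matrix, up to two exact symmetries (Sec.~\ref{sec:deg}).
\item The determination is stable, with the best possible dependence on exposure, energy migration and density errors (Sec.~\ref{sec:region}).
\end{itemize}
The two examples are taken up in Secs.~\ref{sec:t2kk} and \ref{sec:nufact}.

The proof borrows several ideas. Adiabatic perturbation theory with a contribution from each density jump was used for solar neutrinos by de Holanda, Liao and Smirnov \cite{HLS}. Factorization of exponential sums goes back to Ritt \cite{Ritt}. Irreducibility is a standard route to uniqueness in phase retrieval \cite{Bruck}, and coprimality plays that role when an unknown signal is observed through two channels \cite{Xu}. All that is needed from these ideas is proved below.

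\section{Two Detectors and an Unknown Spectrum}\label{sec:setting}

Put $x=1/2E$ and work in the mass basis. On the way to detector $k=1,2$ the evolution is
\begin{equation}\label{evol}
i\,\frac{d\psi}{dt}=\big(xM+n_k(t)V\big)\psi,\qquad 0\le t\le L_k .
\end{equation}
Here $M=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ contains the squared masses, $n_k=\sqrt2G_Fn_e>0$ is the density profile, and $V$ is an arbitrary constant Hermitian matrix. For three flavors, $V=U^\dagger(\mathrm{diag}(1,0,0)+\varepsilon)U$. Multiples of the identity are unobservable, so I subtract them and take $\operatorname{tr}M=\operatorname{tr}V=0$.

Let $u$ and $w$ be the orthonormal vectors of the initial and final flavors. For the golden channel, $u_i=U_{ei}^*$ and $w_i=U_{\mu i}^*$. If $S_k$ is the evolution matrix, the amplitude and the probability are
\[
A_k(x)=w^\dagger S_k(x)u,\qquad P_k(x)=|A_k(x)|^2 .
\]
Both are real-analytic in $x$. I write
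\[
c_i=\bar w_iu_i,\qquad \alpha_{ij}=\bar w_iV_{ij}u_j,\qquad r_i=|u_i/w_i| .
\]

Identical detectors in beams of the same shape record the spectra
\begin{equation}\label{spectra}
N_1=Tf(E)P_1,\qquad N_2=T\kappa f(E)P_2 .
\end{equation}
The exposure is $T$. The function $f>0$ (flux times cross section times efficiency) and the relative normalization $\kappa>0$ are both unknown.

The parameter space $\Theta$ consists of all $\theta=(\lambda,V,u,w,\kappa)$ with $\lambda_1<\dots<\lambda_N$ and with the $c_i$ not all zero. It includes both mass orderings, NSI of any size, and $\theta_{13}=0$. Primes denote fitted quantities. A single spectrum is fitted by every $\theta'$, with $f'=fP_1/P_1'$. If both spectra are fitted, then
\begin{equation}\label{F}
F(\theta,\theta';x)\equiv\kappa'P_1P_2'-\kappa P_2P_1'=0 .
\end{equation}

\subsection*{Assumptions}

Each profile is mirror symmetric, $n_k(L_k-t)=n_k(t)$. It is of class $C^3$ on each closed piece between finitely many \emph{break points}, among which I count $0$ and $L_k$. The Preliminary Reference Earth Model (PREM) \cite{PREM} has these properties. Let $X_k=\int_0^{L_k}n_k\,dt$. I make two assumptions on the geometry.
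\begin{itemize}
\item[(G1)] $L_1\ne L_2$, and $n_2$ jumps by $J\ne0$ at a point $t_*<L_2/2$. The length $\ell=L_2-2t_*$ differs from $2t_*$. No pair of break points of $n_2$ other than $(t_*,L_2-t_*)$ is at distance $\ell$ or $2t_*$.
\item[(G2)] With $Y=\int_0^{t_*}n_2\,dt$ and $Z=X_2-2Y$, the ratio $(X_2-X_1)/Z$ is irrational.
\end{itemize}
Let $\Lambda$ be the set of integer combinations of the lengths of the pieces of $n_2$. I call $\theta$ \emph{regular} if the following hold.
\begin{itemize}
\item[(P1)] If $\tau_i\in\Lambda$ and $\sum_i\tau_i=\sum_i\lambda_i\tau_i=0$, then all $\tau_i=0$.
\item[(P2)] All $u_i$ and $w_i$ are nonzero, and the $r_i$ are distinct.
\item[(P3)] $V_{ij}\ne0$ for all $i\neq j$.
\end{itemize}
Almost every $\theta$ is regular. For three flavors, (P1) excludes only countably many values of $\Delta m^2_{21}/\Delta m^2_{31}$. Condition (P3) refers to the mass basis, and it holds without NSI, where $V_{ij}=u_i\bar u_j$. Regularity will be asked of the true point only, never of the fitted one.

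\subsection*{Symmetries}

Three kinds of transformation leave $P_1$ and $P_2$ unchanged.
\begin{itemize}
\item \emph{Rephasing}: $(V,u,w)\to(DVD^\dagger,e^{i\phi}Du,e^{i\phi'}Dw)$, with $D$ diagonal and unitary. This is a change of convention.
\item \emph{Generalized mass ordering} \cite{GMO}: $(\lambda,V,u,w)\to(-\lambda,-V^*,u^*,w^*)$, followed by reversal of the labels. It sends $A_k$ to $\bar A_k$.
\item \emph{Exchange}: $(\lambda,V,u,w)\to(\lambda,V^*,w^*,u^*)$. For a mirror symmetric profile, transposing the Hamiltonian transposes $S_k$ (this is time reversal, see \cite{AHLO}), so $A_k$ is unchanged. The exchange fixes $c_i$, swaps $\alpha_{ij}$ with $\alpha_{ji}$, and sends $r_i$ to $1/r_i$.
\end{itemize}
They generate a compact group $G$ of isometries of $\Theta$, for the Euclidean distance in any fixed units. For $N=3$, the space $\Theta$ modulo rephasing describes the fourteen physical parameters and $\kappa$.

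\begin{theorem}\label{th:unique}
Assume (G1) and (G2), and let $\theta$ be regular. For $\theta'\in\Theta$, Eq.~\eqref{F} holds on an interval of energies if and only if $\theta'\in G\theta$.
\end{theorem}

Thus there are four solutions up to rephasing, and $f$ and $\kappa$ are determined as well. Antineutrino data are not required.

\section{How the Systematic Errors Cancel}\label{sec:cancel}

By analyticity, if \eqref{F} holds on an interval then it holds for all $x$. I may therefore study it as $x\to+\infty$. This is a device of the proof, and no data at low energy are needed.

Let $\T$ be the ring of finite sums $b(x)=\sum_\omega[b]_\omega e^{-i\omega x}$ with real $\omega$. The $\omega$ with $[b]_\omega\neq0$ are the \emph{frequencies} of $b$. The mean of $|b|^2$ is $\sum_\omega|[b]_\omega|^2$, so an element of $\T$ that tends to zero is zero. Expansions in $1/x$ with coefficients in $\T$ are therefore unique.

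\begin{lemma}\label{lem:exp}
For every $\theta\in\Theta$,
\begin{equation}\label{exp}
A_k=a_k+\frac{a_k^{(1)}}{x}+\frac{a_k^{(2)}}{x^2}+O(x^{-3}),\qquad
a_k=\sum_ic_i\,e^{-iV_{ii}X_k}\,e^{-i\lambda_iL_kx}.
\end{equation}
The three coefficients belong to $\T$ and have their frequencies in $[\lambda_1L_k,\lambda_NL_k]$. At fixed $\lambda$, the expansion may be differentiated with respect to $V$, $u$ and $w$.
\end{lemma}

\begin{proof}
Drop the index $k$. On one piece put $\psi=Q\varphi$, where $Q=\sum_{p=0}^3Q_p(t)x^{-p}$, $Q_0=1$, and the other $Q_p$ are off-diagonal. Let $D=\sum_{p=0}^2D_p(t)x^{-p}$ be diagonal, and impose
\[
[Q_{p+1},M]+D_p=nVQ_p-i\dot Q_p-\sum_{q=1}^pQ_qD_{p-q},\qquad p=0,1,2 .
\]
The diagonal part of this equation defines $D_p$. The rest defines $Q_{p+1}$, because the $\lambda_i$ are distinct. In particular
\[
(D_0)_{ii}=nV_{ii},\qquad (Q_1)_{ij}=\frac{nV_{ij}}{\lambda_j-\lambda_i}.
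\]
Equation \eqref{evol} becomes $i\dot\varphi=(xM+D+O(x^{-3}))\varphi$. The only unbounded term, $xM$, is Hermitian. By Duhamel's formula, $\varphi$ is then propagated by $\exp[-i\int(xM+D)dt]+O(x^{-3})$.

Up to $O(x^{-3})$, the matrix $S$ is the product of these diagonal propagators, the end factors $Q(L)$ and $Q(0)^{-1}$, and a matching matrix $Q(s+)^{-1}Q(s-)$ at each interior break point $s$. The end factors and the matching matrices are power series in $1/x$ that start with the identity. If $n$ jumps by $J_s$ at $s$, the off-diagonal entries of the matching matrix are
\begin{equation}\label{jump}
\frac1x\,\frac{J_sV_{ij}}{\lambda_i-\lambda_j}+O(x^{-2}).
\end{equation}

Expand the product as a sum over \emph{histories}, which assign one mass index to each piece. A history that spends a total length $\tau_i$ in state $i$ contributes $\exp(-ix\sum_i\lambda_i\tau_i)$ times a power series in $1/x$. If it changes index $p$ times, this series is $O(x^{-p})$. Its term of order $x^{-p}$ is the product of $\bar w_{\rm last}u_{\rm first}$, the leading terms of the $p$ factors \eqref{jump}, and the phase $\exp(-i\int nV_{ii}\,dt)$ taken along the history. This proves \eqref{exp}.

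The estimates are uniform for $V$ in bounded sets of complex matrices. All terms are holomorphic in $V$ and linear in $u$ and $\bar w$, so Cauchy's estimate allows the differentiation.
\end{proof}

The key fact is that the leading amplitudes at the two detectors have no factor in common. Call the difference between the largest and smallest frequencies of $b\ne0$ its \emph{span}. Largest frequencies add under multiplication, and so do smallest ones. Hence spans add, $\T$ has no zero divisors, and its units are the single exponentials.

\begin{lemma}\label{lem:prime}
Let $\theta$ be regular and $L_1\ne L_2$. Then $a_1,\bar a_1,a_2,\bar a_2$ are primes of $\T$, and none divides another. Suppose further that $b_k\in\T$ has its frequencies in $[\lambda_1L_k,\lambda_NL_k]$ and that, for some constant $s$,
\begin{equation}\label{div}
\re(b_2\bar a_2)\,|a_1|^2-\re(b_1\bar a_1)\,|a_2|^2=s\,|a_1a_2|^2 .
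\end{equation}
Then $b_k$ is a constant multiple of $a_k$ for $k=1,2$.
\end{lemma}

\begin{proof}
Taking the $\tau_i$ in (P1) to be integer multiples of $L_2$ shows that the $N-1$ numbers $L_k(\lambda_i-\lambda_1)$, $i\geq2$, are linearly independent over $\mathbb Q$. Suppose that $a_kq=gh$ in $\T$. Extend these numbers to a basis $\beta_1,\beta_2,\dots$ of the rational span of all frequencies of $a_k,q,g,h$. For a suitable integer $d$, all four functions are Laurent polynomials in the algebraically independent functions $z_m=e^{-i\beta_mx/d}$. Up to a unit,
\[
a_k=\zeta_0+\zeta_1z_1^d+\dots+\zeta_{N-1}z_{N-1}^d,\qquad\text{all }\zeta_m\ne0 .
\]
The part without $z_1$ is not constant, since $N\ge3$. It is square-free, since a repeated factor would divide its $z_2$ derivative, and $z_2$ is not a factor. Eisenstein's criterion in $z_1$ shows that $a_k$ is irreducible. Laurent polynomials factor uniquely, so $a_k$ divides $g$ or $h$. Thus $a_k$ is prime, and so is $\bar a_k$.

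If one of the four primes divides another, they differ by a unit and have the same span. The spans are $L_k(\lambda_N-\lambda_1)$, so the two primes must be $a_k$ and $\bar a_k$. The set $\{\lambda_i\}$ would then be symmetric under a reflection, giving $\lambda_1+\lambda_N=\lambda_2+\lambda_{N-1}$. This contradicts (P1).

Finally, write out the real parts in \eqref{div}. Every term except $b_2\bar a_2a_1\bar a_1$ contains the factor $a_2$, so $a_2$ divides $b_2$. If the quotient is not zero, its largest frequency is at most $0$ and its smallest is at least $0$. It is therefore constant. The same argument applies to $b_1$.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\theta$ be regular and $L_1\ne L_2$, and let $\theta'\in\Theta$ satisfy \eqref{F} for all $x$. After applying the generalized mass ordering symmetry to $\theta'$ if necessary, $\lambda'=\lambda$ and
\begin{equation}\label{prop}
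A_k'=g_kA_k+O(x^{-3}),
\end{equation}
where $g_k$ is a polynomial in $1/x$ with constant term $\gamma_k\ne0$.
\end{lemma}

\begin{proof}
The leading order of \eqref{F} is
\begin{equation}\label{lead}
\kappa'\,a_1\bar a_1a_2'\bar a_2'=\kappa\,a_2\bar a_2a_1'\bar a_1' .
\end{equation}
The spans of $a_k$ and $a_k'$ have the form $L_k\Delta$ and $L_k\Delta'$, with $\Delta$ and $\Delta'$ independent of $k$. Equation \eqref{lead} gives $(L_2-L_1)(\Delta'-\Delta)=0$, so $a_k'$ has the same span as $a_k$.

By Lemma~\ref{lem:prime}, $a_1$ divides $a_1'$ or $\bar a_1'$. The symmetry conjugates the amplitudes, so I may assume that it divides $a_1'$. The quotient has span zero and is a single exponential. Hence all $c_i'$ are nonzero and $\lambda_i'-\lambda_i$ is independent of $i$. The traces vanish, so $\lambda'=\lambda$ and $a_1'=\gamma_1a_1$.

In the same way $a_2$ equals $a_2'$ or $\bar a_2'$ up to a unit. The second case would make $\{\lambda_i\}$ symmetric under a reflection. So $a_2'=\gamma_2a_2$, and \eqref{lead} gives $\kappa'|\gamma_2|^2=\kappa|\gamma_1|^2$.

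Now let $p=1$ or $2$, and suppose that
\[
A_k'=g_kA_k+x^{-p}\gamma_kb_k+O(x^{-p-1}),
\]
where $g_k$ has constant term $\gamma_k$ and $b_k\in\T$ has its frequencies in $[\lambda_1L_k,\lambda_NL_k]$. By Lemma~\ref{lem:exp} this is true for $p=1$ with $g_k=\gamma_k$. Substitution in \eqref{F} gives
\begin{multline*}
\big(\kappa'|g_2|^2-\kappa|g_1|^2\big)|A_1A_2|^2\\
+2\kappa|\gamma_1|^2x^{-p}\big[\re(b_2\bar a_2)|a_1|^2-\re(b_1\bar a_1)|a_2|^2\big]=O(x^{-p-1}).
\end{multline*}
The first bracket is a polynomial in $1/x$. It has no term of degree below $p$, since $|a_1a_2|^2$ does not tend to zero. The terms of order $x^{-p}$ therefore give \eqref{div}. So $b_k$ is a multiple of $a_k$ and can be absorbed into $g_k$. This advances $p$ by one, and two steps give \eqref{prop}.
\end{proof}

\section{Resolving the Parameter Degeneracies}\label{sec:deg}

The parameters can now be read from a few coefficients produced by the density jump. For $i\ne j$ define
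\[
\omega_{ij}=\lambda_i(L_2-t_*)+\lambda_jt_*,\qquad
\tilde\omega_{ij}=\lambda_i\ell+2\lambda_jt_* .
\]

\begin{lemma}\label{lem:coef}
Assume (G1) and (P1). The frequency $\omega_{ij}$ is absent from $a_2$, the frequency $\tilde\omega_{ij}$ is absent from $a_2$ and $a_2^{(1)}$, and
\begin{align}
[a_2^{(1)}]_{\omega_{ij}}&=\frac{J\,(\alpha_{ij}+\alpha_{ji})}{\lambda_i-\lambda_j}\;e^{-iV_{ii}(X_2-Y)-iV_{jj}Y},\label{c1}\\
[a_2^{(2)}]_{\tilde\omega_{ij}}&=\frac{J^2c_j|V_{ij}|^2}{(\lambda_i-\lambda_j)^2}\;e^{-iV_{ii}Z-2iV_{jj}Y}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
By (P1), the frequency of a history determines the lengths $\tau_i$. A history of frequency $\omega_{ij}$ spends $t_*$ in state $j$ and the rest in state $i$, so it changes index at least once. There are two such histories with exactly one change. One is $j\to i$ at $t_*$, where the jump is $J$. The other is $i\to j$ at $L_2-t_*$, where the jump is $-J$. Adding their contributions by means of \eqref{jump} gives \eqref{c1}.

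A history of frequency $\tilde\omega_{ij}$ spends $\ell$ in state $i$ and $2t_*$ in state $j$. If it changes index at most twice, one of the two states occupies a single interval between break points. By (G1) this must be state $i$ on $[t_*,L_2-t_*]$. The history is thus $j\to i\to j$, and two factors \eqref{jump} give \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
The ``if'' part was shown in Sec.~\ref{sec:setting}. For the converse apply Lemma~\ref{lem:cancel}. Since $\lambda'=\lambda$, Lemma~\ref{lem:coef} holds for both $\theta$ and $\theta'$. The frequencies in \eqref{c1} and \eqref{c2} are absent at lower orders. By \eqref{prop}, each of these coefficients for $\theta'$ therefore equals $\gamma\equiv\gamma_2$ times the one for $\theta$. Also
\begin{equation}\label{c0}
c_i'\,e^{-iV_{ii}'X_k}=\gamma_k\,c_i\,e^{-iV_{ii}X_k},\qquad k=1,2 .
\end{equation}

\emph{Diagonal elements of $V$.} Put $d_i=V_{ii}'-V_{ii}$. Comparing the two detectors in \eqref{c0} gives
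\[
(d_i-d_j)(X_2-X_1)\in2\pi\mathbb Z .
\]
Dividing \eqref{c2} by $c_je^{-iV_{jj}X_2}$ removes the factor $\gamma$ and gives
\[
|V_{ij}'|^2e^{-i(d_i-d_j)Z}=|V_{ij}|^2 .
\]
By (P3), $|V'_{ij}|=|V_{ij}|$ and $(d_i-d_j)Z\in2\pi\mathbb Z$. Then (G2) forces $d_i=d_j$, and the trace condition gives $d_i=0$.

\emph{Off-diagonal elements.} It now follows that $c_i'=\gamma c_i$ and $\alpha_{ij}'+\alpha_{ji}'=\gamma(\alpha_{ij}+\alpha_{ji})$. Moreover
\begin{equation}\label{alg}
\alpha_{ij}\alpha_{ji}=c_ic_j|V_{ij}|^2,\qquad |\alpha_{ji}/\alpha_{ij}|=r_i/r_j .
\end{equation}
The unordered pairs $\{\alpha'_{ij},\alpha'_{ji}\}$ and $\{\gamma\alpha_{ij},\gamma\alpha_{ji}\}$ have the same sum and product, so they coincide. Hence
\[
|\ln r_i'-\ln r_j'|=|\ln r_i-\ln r_j|\qquad\text{for all }i,j .
\]
Two labeled sets of points on a line with equal mutual distances differ by a translation or a reflection. The exchange symmetry is a reflection of the $\ln r_i'$ and preserves the relations just obtained. After applying it if necessary, $r_i'=\rho r_i$ for some $\rho>0$. By (P2), $|\alpha_{ij}|\ne|\alpha_{ji}|$, so the second relation in \eqref{alg} fixes the order in each pair: $\alpha_{ij}'=\gamma\alpha_{ij}$.

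\emph{Mixing.} Since $|u_i|^2=|c_i|r_i$ and $|w_i|^2=|c_i|/r_i$,
\[
|u_i'|^2=|\gamma|\rho\,|u_i|^2,\qquad |w_i'|^2=|\gamma|\rho^{-1}|w_i|^2 .
\]
All four vectors have norm one, so $|\gamma|=\rho=1$. A rephasing makes $u'=u$ and $\gamma=1$. Then $c_i'=c_i$ gives $w'=w$, and $\alpha_{ij}'=\alpha_{ij}$ gives $V'=V$. Finally \eqref{F} gives $\kappa'=\kappa$.
\end{proof}

Uniqueness still leaves room for directions that are flat at first order. These are absent too.

\begin{lemma}\label{lem:flat}
Assume (G1) and (G2), and let $\theta$ be regular. Let $\delta\theta$ be tangent to $\Theta$ at $\theta$. If the derivative of $F(\theta,\theta';x)$ in $\theta'$ along $\delta\theta$, taken at $\theta'=\theta$, vanishes on an interval, then $\delta\theta$ is an infinitesimal rephasing.
\end{lemma}

\begin{proof}
By analyticity, for all $x$,
\begin{equation}\label{lin}
\re(\delta A_2\bar A_2)|A_1|^2-\re(\delta A_1\bar A_1)|A_2|^2=-\frac{\delta\kappa}{2\kappa}\,|A_1A_2|^2 .
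\end{equation}
Duhamel's formula gives $\delta S=-i\int S(L,t)(x\,\delta M+n\,\delta V)S(t,0)\,dt$. By the proof of Lemma~\ref{lem:exp}, the propagators in it equal $\exp[-i\int(xM+D_0)]$ up to a uniform $O(1/x)$. Hence $\delta A_k=xb_k+O(1)$, with
\[
b_k=-iL_k\sum_i\delta\lambda_i\,c_i\,e^{-iV_{ii}X_k}e^{-i\lambda_iL_kx}.
\]
The order $x$ of \eqref{lin} is \eqref{div} with $s=0$. So $b_k$ is a multiple of $a_k$. All $\delta\lambda_i$ are then equal, and hence zero.

Now $\delta A_k$ has the expansion obtained by differentiating \eqref{exp}. Suppose that $\delta A_k=g_kA_k+x^{-p}b_k+O(x^{-p-1})$, with a polynomial $g_k$ in $1/x$ and a new $b_k$ as in Lemma~\ref{lem:prime}. This holds for $p=0$ with $g_k=0$. Equation \eqref{lin} becomes
\begin{multline*}
\Big(\re g_2-\re g_1+\frac{\delta\kappa}{2\kappa}\Big)|A_1A_2|^2\\
+x^{-p}\big[\re(b_2\bar a_2)|a_1|^2-\re(b_1\bar a_1)|a_2|^2\big]=O(x^{-p-1}).
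\end{multline*}
As in Lemma~\ref{lem:cancel}, this yields \eqref{div}, and $b_k$ can be absorbed into $g_k$. The steps $p=0,1,2$ give $\delta A_k=g_kA_k+O(x^{-3})$. Let $\gamma_k$ be the constant term of $g_k$, and put $\gamma=\gamma_2$.

The leading order reads $\delta c_i/c_i-iX_k\,\delta V_{ii}=\gamma_k$. Since $X_1\ne X_2$, the $\delta V_{ii}$ are all equal, and hence zero. Equations \eqref{c1} and \eqref{c2} then give
\[
\delta c_i=\gamma c_i,\qquad\delta(\alpha_{ij}+\alpha_{ji})=\gamma(\alpha_{ij}+\alpha_{ji}),\qquad\delta|V_{ij}|^2=0 .
\]
Put $\xi_{ij}=\delta\alpha_{ij}-\gamma\alpha_{ij}$. Then $\xi_{ij}+\xi_{ji}=0$, and the first relation in \eqref{alg} gives $\xi_{ij}\alpha_{ji}+\alpha_{ij}\xi_{ji}=0$. As $\alpha_{ij}\ne\alpha_{ji}$, all $\xi_{ij}$ vanish.

By the second relation in \eqref{alg}, $\delta\ln r_i=\sigma$ is independent of $i$. So $\delta\ln|u_i|^2=\re\gamma+\sigma$ and $\delta\ln|w_i|^2=\re\gamma-\sigma$, and normalization makes both vanish. After subtracting an infinitesimal rephasing, $\delta u=0$ and $\gamma=0$. It follows that $\delta w=0$ and $\delta V=0$, and then \eqref{lin} gives $\delta\kappa=0$.
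\end{proof}

\section{Size of the Allowed Region}\label{sec:region}

Real detectors do not measure $E$ exactly, and the real earth is not the reference model. Let $y$ be the reconstructed energy, in a window $I=[E_a,E_b]$ with $0<E_a<E_b$. I replace \eqref{spectra} by
\[
N_1=Tf(y)\tilde P_1(y),\qquad N_2=T\kappa f(y)\tilde P_2(y),\qquad
\tilde P_k(y)=\int K(y,dE)\,P_k(E;\tilde n_k).
\]
Here $f\ge f_0>0$ on $I$. The migration $K(y,\cdot)$ is any probability measure supported in $|E-y|\le h$, where $h\le E_a/2$, and it is common to the two detectors. It covers resolution, miscalibration and binning. The actual profile $\tilde n_k$ is any function with $\int|\tilde n_k-n_k|\,dt\le\eta$. It need not be symmetric or discontinuous.

The fit may use any $f'\ge0$, and its own $K'$ and $\tilde n_k'$ subject to the same bounds $h$ and $\eta$. As in \cite{Ribeiro}, I take the data equal to their expectation and define
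\[
\chi^2=\sum_{k=1}^2\int_I\frac{(N_k-N_k')^2}{N_k'}\,dy .
\]
There are no penalty terms.

\begin{theorem}\label{th:stable}
Assume (G1) and (G2). Let $\theta_0$ be regular and let $\mathcal K\subset\Theta$ be compact. There are a neighborhood $\mathcal U$ of $\theta_0$ and a constant $C$, depending only on $\theta_0$, $\mathcal K$, $I$ and the reference profiles, such that every true point $\theta\in\mathcal U$ and every fit with $\theta'\in\mathcal K$ satisfy
\begin{equation}\label{bound}
\dist(\theta',G\theta)\le C\left(\sqrt{\frac{\chi^2}{Tf_0}}+h+\eta\right).
\end{equation}
\end{theorem}

The point $\theta$ itself need not be regular. The bound therefore holds on an open set of true points of full measure, and it does not depend on a fine tuning of the mass ratio.

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(I)$. I first show that, for some bounded $\mathcal U$ and some $C_1$,
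\begin{equation}\label{lip}
\dist(\theta',G\theta)\le C_1\|F(\theta,\theta')\|\qquad(\theta\in\mathcal U,\ \theta'\in\mathcal K).
\end{equation}
I may replace $\mathcal K$ by $G\mathcal K$. If \eqref{lip} fails, there are $\theta_m\to\theta_0$ and $\theta_m'\in\mathcal K$ with
\[
\|F(\theta_m,\theta_m')\|<d_m/m,\qquad d_m=\dist(\theta_m',G\theta_m).
\]
Since $F$ is invariant under $G$, I can arrange that $d_m=|\theta_m'-\theta_m|$. Along a subsequence, $\theta_m'$ converges to a point $\theta'$ with $F(\theta_0,\theta')=0$. Theorem~\ref{th:unique} gives $\theta'\in G\theta_0$, so $d_m\to0$.

Along a further subsequence, $(\theta_m'-\theta_m)/d_m$ tends to a unit vector $\delta\theta$ tangent to $\Theta$ at $\theta_0$. It is orthogonal to the infinitesimal rephasings, because $\theta_m$ is a point of its orbit nearest to $\theta_m'$. Now $F$ is smooth and $F(\theta_m,\theta_m)=0$. Hence $F(\theta_m,\theta_m')/d_m$ tends to the derivative of $F$ along $\delta\theta$, which must vanish on $I$. This contradicts Lemma~\ref{lem:flat} and proves \eqref{lip}.

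Next let $\tilde F=\kappa'\tilde P_1\tilde P_2'-\kappa\tilde P_2\tilde P_1'$. By Duhamel's formula, changing $x$ to $\tilde x$ and $n_k$ to $\tilde n_k$ changes $S_k$ by at most $L_k|x-\tilde x|\,\|M\|_{\rm op}+\eta\|V\|_{\rm op}$. Here $|x-\tilde x|\le h/E_a^2$. Therefore
\begin{equation}\label{pert}
\|\tilde F-F\|\le C_2(h+\eta).
\end{equation}

Finally, choose $B\ge1$ with $\kappa,\kappa'\le B$. At each $y$ introduce the plane vectors $p=\big(\tilde P_1^{1/2},(\kappa\tilde P_2)^{1/2}\big)$ and its counterpart $p'$ for the fit. Put $q=\sqrt f\,p-\sqrt{f'}\,p'$. Since $(N-N')^2/N'\ge(\sqrt N-\sqrt{N'})^2$, one has $\chi^2\ge T\int_I|q|^2dy$. The cross product of $q$ with $p'$ does not contain $f'$, and so
\[
\sqrt f\;|p_1p_2'-p_2p_1'|\le|q|\,|p'|\le\sqrt{2B}\,|q| .
\]
Also $\tilde F=(p_1p_2'-p_2p_1')(p_1p_2'+p_2p_1')$, and the second factor is at most $2\sqrt B$. It follows that
\[
\chi^2\ge\frac{Tf_0}{8B^2}\,\|\tilde F\|^2 .
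\]
Together with \eqref{lip} and \eqref{pert}, this gives \eqref{bound}.
\end{proof}

For $h=\eta=0$, the region $\chi^2\le\mathrm{const}$ thus shrinks as $T^{-1/2}$. Ignorance of the flux and cross section produces no floor.

None of the three terms in \eqref{bound} can be improved in order. If $f'=f$ is bounded and the $P_k$ have no zero in $I$, then $\chi^2=O(T|\theta'-\theta|^2)$ near $\theta$. A rescaling of the energy is compensated exactly by a rescaling of $M$. A rescaling of the density is compensated exactly by one of $V$.

\section{T2KK and the Eight-Fold Degeneracy}\label{sec:t2kk}

I now check the hypotheses for three flavors. Take $s_{12}^2=0.31$, $s_{13}^2=0.022$ and $0.42\le s_{23}^2\le0.60$. For every value of the CP phase, the triangle inequality shows that no $U_{\mu i}$ vanishes and that, in the usual labeling,
\[
|U_{e1}/U_{\mu1}|>1.5,\qquad0.75<|U_{e2}/U_{\mu2}|<1.25,\qquad|U_{e3}/U_{\mu3}|<0.25 .
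\]
So (P2) holds. Condition (P3) holds whenever $\|\varepsilon\|_{\rm op}<\min_{i\ne j}|U_{ei}U_{ej}|\simeq0.08$, which includes $\varepsilon=0$. For larger NSI it fails only on a set of codimension two. Condition (G2) excludes countably many values of $L_1$ whenever $X_1$ increases strictly with $L_1$.

Condition (G1) is a finite check. A shell boundary at depth $d$ gives break points at $L_2/2\pm z(d)$, where
\[
z(d)=\sqrt{L_2^2/4-d(2R-d)},\qquad R=6371\ {\rm km}.
\]
The distances between break points are the sums and differences of these numbers.

For T2KK take $L_1=295$ km and $L_2=1050$ km, with both detectors at the same off-axis angle. The channel is $\nu_\mu\to\nu_e$, which only interchanges $u$ and $w$. In PREM the depths $0$, $3$ and $15$ km give $z=525$, $487$ and $291$ km. For the jump at 15 km, $\ell=582$ km and $2t_*=468$ km. All differences are at most 234 km and all other sums exceed 770 km, so (G1) holds. The Kamioka trajectory may have uniform density.

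Suppose now that NSI are absent and are also excluded from the fit. In the flavor basis, the three other solutions in $G\theta$ have the potentials $-\mathrm{diag}(1,0,0)$ and $\pm\mathrm{diag}(0,1,0)$. None of these equals $\mathrm{diag}(1,0,0)$ modulo the identity. For regular $\theta$ the solution is therefore unique. The intrinsic, mass ordering and octant degeneracies, whose resolution was found numerically in \cite{T2KK}, are all resolved by the Korea-to-Kamioka ratio of appearance spectra alone.

\section{Non-Standard Interactions at a Neutrino Factory}\label{sec:nufact}

For the setting of \cite{Minakata,Ribeiro}, take $L_1\simeq3000$ km and $L_2=7000$ km. The PREM boundaries on the longer trajectory give the following values, in km.
\begin{center}
\begin{tabular}{c|cccccccccc}
$d$&0&3&15&24.4&80&220&400&600&670&771\\\hline
$z$&3500&3495&3473&3455&3352&3081&2704&2228&2040&1738
\end{tabular}
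\end{center}
For the jump at 670 km, $\ell=4080$ km and $2t_*=2920$ km. All differences are at most 1762 km, and all sums exceed 3470 km. Apart from $\ell$ itself, the sums nearest to $\ell$ are 3966 and 4268 km. So (G1) holds.

The golden channel alone therefore determines both mass splittings, the three angles, the CP phase and all eight NSI parameters, up to the four solutions of Theorem~\ref{th:unique}. Two of the four have $|U_{e3}|$ and $|U_{\mu3}|$ interchanged, and reactor experiments exclude them. The remaining pair is related by the generalized mass ordering symmetry, which no oscillation experiment in matter of uniform composition can break \cite{GMO}. Both members of the pair have the same $\theta_{13}$. The $\theta_{13}$--NSI confusion is thus resolved with all NSI in propagation present at once, and with no model of the spectrum.

These results have limits. The constant $C$ comes from a compactness argument, and I have not estimated it. It may be very large, since several parameters enter the golden channel only at third order \cite{Kikuchi} and the proof relies on a density jump. The theorems settle uniqueness and scaling, and they do not replace a simulation at a given exposure. They do not cover two exactly uniform trajectories, which is the approximation made in \cite{Ribeiro}. I have also assumed uniform composition, no backgrounds, and no NSI in production or detection. The natural next step is a quantitative bound on $C$ with the disappearance and antineutrino channels included.

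\end{document}
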